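\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{bthm}{Theorem}
\newtheorem{bcor}{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\def\P{\mathbb{P}}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\K{\mathcal K}
\def\L{\mathcal L}
\def\N{\mathcal N}
\def\O{\mathcal O}
\def\Q{\mathcal Q}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

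\begin{document}

\title{Ulrich bundles with a vanishing Schur class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k$, we determine the structure of the Ulrich bundles with a vanishing Schur class of degree $k$ on varieties of dimension at least $\max\{2k-1,\binom{k}{2}\}$. The variety is a projective bundle, the Ulrich bundle is built from twisted pull-backs and one relative Steiner sheaf, and a hook rule tells which classes vanish. In particular, we classify Ulrich bundles of rank at least $3$ with $c_3=0$, and those with disconnected Ulrich subvarieties, in dimension at least $5$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth irreducible variety $X \subset \P^N$ of dimension $n$. A rank $r$ bundle $\E$ on $X$ is Ulrich if $\E(-1),\ldots,\E(-n)$ have no cohomology, see \cite{esw, be}. Such a bundle is globally generated. Hence its Chern classes are represented by degeneracy loci, and so are its Schur classes
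$$s_\lambda(\E)=\det\big(c_{\lambda_i+j-i}(\E)\big), \qquad \lambda=(\lambda_1 \ge \lambda_2 \ge \cdots), \quad \lambda_1 \le r.$$
By Pieri's rule, the monomial $\prod_i c_{\lambda_i}(\E)$ is a sum of Schur classes, one of which is $s_\lambda(\E)$. Thus every question about the vanishing of monomials in the Chern classes is part of a single one: \emph{when does a Schur class of an Ulrich bundle vanish?}

This question has been studied one class at a time. Powers of $c_1(\E)$ are treated in \cite{lo} and \cite[Cor.~4]{ls}. The Segre classes, which correspond to $\lambda=(1,\ldots,1)$ and govern bigness, are the subject of \cite{lm, lms1, lms2, lt}. The case $c_2(\E)=0$ is settled in \cite{blv1}. In \cite{blv2}, Buttinelli, Lopez and Vacca deal with $c_1(\E)^4=0$ and $c_2(\E)^2=0$. For $c_3(\E)=0$ they restrict $X$ to three classes of varieties, but leave the bundles undetermined. Their proofs rest on the classification of low-dimensional varieties covered by lines and on Riemann--Roch computations, both tied to the class at hand.

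Here we treat all Schur classes, in all degrees and ranks, at once. We begin with the variety.

\begin{bthm}
\label{var}
Let $X \subset \P^N$ be a smooth irreducible variety of dimension $n$ and degree $d \ge 2$, and let $\E$ be a rank $r$ Ulrich bundle on $X$. Suppose that $s_\lambda(\E)=0$ for a partition $\lambda$ of $k$, with $1 \le k \le n$ and $\lambda_1 \le r$. Then every point of $X$ lies on a linear space of dimension $n-k+1$ contained in $X$. Furthermore:
\begin{itemize}
\item[(i)] If $n \ge 2k-1$, then $(X,\O_X(1))$ is a linear $\P^{n-b}$-bundle over a smooth variety of dimension $b$, with $1 \le b \le k-1$.
\item[(ii)] If $r>2(k-1)^2$, then a general point of $X$ lies on a linear space $M \subset X$ with trivial normal bundle and $\dim M \ge n-k+1$.
\end{itemize}
\end{bthm}

So, unless $X$ is a linear projective bundle, no Schur class of an Ulrich bundle, and no monomial in $c_1(\E),\ldots,c_r(\E)$, vanishes in degree at most $\frac{n+1}{2}$. This bound is attained on two quadrics, see Example \ref{spin}. For powers of $c_1(\E)$ and for Segre classes, results of the form (i) are in \cite{ls} and \cite{lms2}.

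To describe the bundle we need the following notion.

\begin{defi}
\label{type}
Let $b \ge 1$ and $p,q \ge 0$. We say that $(X,\O_X(1),\E)$ is \emph{of type $(b;p,q)$} if $(X,\O_X(1))$ is a linear $\P^m$-bundle $\pi: X \to B$, with $\dim B=b$ and $m>q$, and there are vector bundles $\G_{-1},\G_0,\ldots,\G_b$ on $B$, possibly zero, and subsheaves $0=\E_{b+1} \subseteq \E_b \subseteq \cdots \subseteq \E_1 \subseteq \E$ such that:
\begin{itemize}
\item[(a)] $\E_a/\E_{a+1} \cong (\pi^*\G_a)(a)$ for $1 \le a \le b$, and $\rk \E_1=p$;
\item[(b)] there is an exact sequence $0 \to (\pi^*\G_{-1})(-1) \to \pi^*\G_0 \to \E/\E_1 \to 0$, and $\rk \G_{-1}=q$.
\end{itemize}
\end{defi}

The Ulrich bundles of type $(b;0,0)$ are the pull-backs from $B$, called \emph{linear Ulrich triples} in \cite{lms1, blv2}. All types occur for Ulrich bundles, see Example \ref{all}. Our main result is the following.

\begin{bthm}
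\label{main}
Let $X \subset \P^N$ be a smooth irreducible variety of dimension $n$ and degree $d \ge 2$, and let $\E$ be a rank $r$ Ulrich bundle on $X$. Let $\lambda$ be a partition of $k \ge 1$ with $\lambda_1 \le r$, and suppose that
$$n \ge \max\left\{2k-1,\binom{k}{2}\right\}.$$
Then $s_\lambda(\E)=0$ if and only if $(X,\O_X(1),\E)$ is of some type $(b;p,q)$ with
$$\sum_{i>q}\max\{\lambda_i-p,0\}>b.$$
\end{bthm}

The sum counts the boxes left in the diagram of $\lambda$ after deleting its first $q$ rows and its first $p$ columns. For a single Chern class, Theorem \ref{main} reads as follows.

\begin{bcor}
\label{ck}
Let $X$, $\E$ and $k$ be as in Theorem \ref{main}, with $r \ge k$. Then $c_k(\E)=0$ if and only if $(X,\O_X(1),\E)$ is of some type $(b;p,0)$ with $b+p<k$.
\end{bcor}

The case $k=3$ is tied to Ulrich subvarieties. These are the codimension two degeneracy loci of $r-1$ sufficiently general sections of $\E$, see \cite{blv1, blv2}.

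\begin{bcor}
\label{c3}
Let $X \subset \P^N$ be a smooth irreducible variety of dimension $n \ge 5$ and degree $d \ge 2$, and let $\E$ be an Ulrich bundle of rank $r \ge 3$ on $X$. Then $c_3(\E)=0$ if and only if one of the following holds:
\begin{itemize}
\item[(i)] $(X,\O_X(1),\E)$ is a linear Ulrich triple over a curve.
\item[(ii)] $(X,\O_X(1),\E)$ is a linear Ulrich triple over a surface.
\item[(iii)] $(X,\O_X(1))$ is a linear $\P^{n-1}$-bundle $\pi: \P(\F) \to B$ over a curve and there is an exact sequence
$$0 \to (\pi^*M)(1) \to \E \to \pi^*(\G \otimes \det \F) \to 0,$$
where the line bundle $M$ and the rank $r-1$ bundle $\G$ have no cohomology.
\end{itemize}
The Ulrich subvarieties of $\E$ are empty in case (i), disconnected in cases (ii) and (iii), and irreducible in all other cases.
\end{bcor}

For $n \ge 5$ this completes \cite[Thm.~2]{blv2}. The hyperquadric fibrations allowed there never occur, and the hypothesis $c_2(\E)^2=0$, used there to describe $\E$, follows from $c_3(\E)=0$.

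The idea of the proofs is to differentiate. If $s_\lambda(\E)=0$, the map from $X$ to the Grassmannian is nowhere transverse to the Schubert varieties of type $\lambda$. A dimension count turns this into a large cone of tangent directions along which the second fundamental form of $\E$ has small rank (Proposition \ref{cone}). For an Ulrich bundle these are directions of lines of $X$, which gives Theorem \ref{var}. Ulrich duality then bounds the degree of $\E$ on these lines, and Kodaira vanishing determines $\E$ on the fibers of $\pi$.

We do not obtain a classification when $k \le n<\max\{2k-1,\binom k2\}$. For instance, when $k=4$, Theorem \ref{main} needs $n \ge 7$, so it does not include the cases $4 \le n \le 6$ of \cite{blv2}. Remark \ref{quad} explains where the quadratic bound comes from.

\section{Notation}

The ground field is $\C$, and the following conventions are in force.

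\begin{notation}
\hskip 3cm
\begin{itemize}
\item $X \subset \P^N$ is smooth and irreducible, $n=\dim X$, $d=\deg X$ and $H$ is the hyperplane class.
\item $\F(x)$ is the fiber of a sheaf $\F$ at a point $x$, and $\P(\F)=\Proj(\Sym \F)$.
\item A sheaf is \emph{acyclic} if all its cohomology groups, including $H^0$, vanish.
\item $(X,\O_X(1))$ is a \emph{linear $\P^m$-bundle} over $B$ if it equals $(\P(\F),\O_{\P(\F)}(1))$ for a bundle $\F$ of rank $m+1$ on a smooth projective variety $B$. The projection is $\pi$.
\item $|\lambda|$ is the size of a partition $\lambda$, and $\lambda[p,q]$ is the partition with parts $\max\{\lambda_{i+q}-p,0\}$, $i \ge 1$.
\end{itemize}
\end{notation}

\section{Definitions and preliminary results}

\subsection{Schur classes}

For a class $W$ in the Grothendieck group of $X$ and partitions $\nu \subseteq \lambda$, set $s_{\lambda/\nu}(W)=\det(c_{\lambda_i-\nu_j+j-i}(W))$. The Schur classes of a globally generated bundle are effective by Kleiman transversality, so they vanish in the Chow ring if and only if they vanish numerically.

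The next lemma is a form of the hook property of supersymmetric Schur functions, see \cite{br}.

\begin{lemma}
\label{hook}
Let $\A,\B,\D$ be vector bundles on $X$ and let $W=[\B]-[\D]$. Let $x_1,\ldots,x_p$ be the Chern roots of $\B$, let $y_1,\ldots,y_q$ be those of $\D^*$ and set $\mu=\lambda[p,q]$. Then
$$s_\lambda([\A]+W)=\sum_{\mu \subseteq \nu \subseteq \lambda} s_\nu(\A)\,s_{\lambda/\nu}(W).$$
Moreover, $s_{\lambda/\mu}(W)$ is given by a nonzero homogeneous polynomial in the $x_i$ and $y_j$ with nonnegative coefficients.
\end{lemma}

\begin{proof}
We use the addition formula $s_{\lambda/\nu}(W_1+W_2)=\sum_\kappa s_{\lambda/\kappa}(W_1)s_{\kappa/\nu}(W_2)$, see \cite[I.5]{ma}. It gives the stated identity with the sum extended to all $\nu \subseteq \lambda$. Now $c(W)=\prod_i(1+x_i)\prod_j(1-y_j)^{-1}$. For the total class $1+x$, the class $s_{\kappa/\nu}$ is $x^{|\kappa|-|\nu|}$ if $\kappa_i \ge \nu_i \ge \kappa_i-1$ for all $i$, and zero otherwise. For the total class $(1-y)^{-1}$, it is $y^{|\kappa|-|\nu|}$ if $\kappa_i \ge \nu_i \ge \kappa_{i+1}$ for all $i$, and zero otherwise.

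Hence $s_{\lambda/\nu}(W)$ is a sum of monomials, one for each chain of partitions going from $\lambda$ to $\nu$ by $p$ steps of the first kind followed by $q$ steps of the second. Such a chain forces $\nu \supseteq \mu$. Taking the smallest possible partition at each step gives a chain ending at $\mu$.
\end{proof}

\subsection{Varieties covered by linear spaces}

We will use the following theorem of Sato \cite[Main Thm.]{sa}.

\begin{thm}
\label{sato}
Suppose that $d \ge 2$ and that every point of $X$ lies on a linear space of dimension $l>\frac n2$ contained in $X$. Then $(X,\O_X(1))$ is a linear $\P^m$-bundle with $l \le m<n$.
\end{thm}

\begin{remark}
Sato's theorem is often stated with the extra assumption that the linear space $\Lambda$ through a general point $x$ has globally generated normal bundle $\N$. This is automatic. Indeed, $\N$ is a subbundle of $\O_\Lambda(1)^{\oplus(N-l)}$ and the lines through $x$ are free. So $\N_{|L} \cong \O_L(1)^{\oplus a} \oplus \O_L^{\oplus(n-l-a)}$, with $a=c_1(\N)$, for each line $L$ with $x \in L \subseteq \Lambda$. The positive parts define a morphism from $\P^{l-1}$ to the Grassmannian of $a$-dimensional subspaces of $\N(x)$. The Chern polynomials of the two pulled-back tautological bundles have product $1$, and their degrees add up to at most $n-l \le l-1$. Hence both are $1$ and the morphism is constant. The positive parts are therefore the restrictions of a single subbundle $\O_\Lambda(1)^{\oplus a}$ of $\O_\Lambda(1)^{\oplus(N-l)}$, which lies in $\N$. The quotient of $\N$ by it is trivial on the lines through $x$, hence trivial by \cite[Thm.~I.3.2.1]{oss}. Thus $\N \cong \O_\Lambda(1)^{\oplus a} \oplus \O_\Lambda^{\oplus(n-l-a)}$.
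\end{remark}

\section{Two results on globally generated bundles}

Let $\E$ be a globally generated bundle of rank $r$ on $X$, and consider an exact sequence
\begin{equation}
\label{ev}
0 \to \K \to V \otimes \O_X \to \E \to 0.
\end{equation}
An element of $\K(x) \subseteq V$ gives a section of $\E$ vanishing at $x$, which can be differentiated along $v \in T_xX$. This defines the second fundamental form
$$\varphi_v: \K(x) \to \E(x).$$
Up to sign, $v \mapsto \varphi_v$ is the differential at $x$ of the map $\Phi: y \mapsto \K(y)$ from $X$ to the Grassmannian of codimension $r$ subspaces of $V$.

\begin{prop}
\label{cone}
Let $\lambda$ be a partition of $k$, with $1 \le k \le n$ and $\lambda_1 \le r$, and suppose that $s_\lambda(\E)=0$. Then for every $x \in X$ there are an irreducible closed cone $C \subseteq T_xX$ and an integer $\rho$, with $0 \le \rho<r$, such that:
\begin{itemize}
\item[(i)] $C$ is the closure of a nonempty union of vector subspaces of dimension at least $n-k+1$;
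\item[(ii)] $\rk \varphi_v \le \rho$ for all $v \in C$;
\item[(iii)] $\rho+\codim(C,T_xX) \le k-1$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\ell$ be the number of parts of $\lambda$. Adding to $V$ a summand that maps to zero does not change the ranks of the $\varphi_v$, so we may assume that $\rk \K \ge \ell$.

Let $\mathrm{Fl}$ be the variety of complete flags $E^\bullet$ of $\E(x)$, where $E^j$ has codimension $j$. Consider the irreducible variety $P=\K(x)^{\ell} \times \mathrm{Fl}$. A point $z=(e_1,\ldots,e_\ell,E^\bullet)$ of $P$ defines a linear map to a space of dimension $k$,
$$\psi_z: T_xX \to \bigoplus_{i=1}^\ell \E(x)/E^{\lambda_i}, \qquad v \mapsto \big(\varphi_v(e_i)\big)_i.$$

\emph{Step 1: no $\psi_z$ is surjective.} Surjectivity is an open condition, so we may assume that the $e_i$ are linearly independent. Choose a splitting $V=\K(x) \oplus \E(x)$ and set $A_i=\langle e_1,\ldots,e_i\rangle \oplus E^{\lambda_i}$. Then $A_1 \subset \cdots \subset A_\ell$ and $\dim A_i=r+i-\lambda_i$. The Schubert variety
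$$\Omega=\{K : \dim(K \cap A_i) \ge i \ \hbox{for} \ 1 \le i \le \ell\}$$
has codimension $k$, and $\Phi^*[\Omega]=s_\lambda(\E)$ by Giambelli's formula.

We have $\K(x) \cap A_i=\langle e_1,\ldots,e_i\rangle$, so $\Phi(x)$ lies in the open Schubert cell of $\Omega$ for a suitable complete flag refining $A_\bullet$. By \cite[Thm.~4.1]{eh}, $\Omega$ is smooth at $\Phi(x)$, and its tangent space consists of the maps $\K(x) \to \E(x)$ sending each $e_i$ into $E^{\lambda_i}$.

If $\psi_z$ were surjective, $\Phi$ would be transverse to $\Omega$ at $x$. Then $\Phi^{-1}(g\Omega) \ne \emptyset$ for all $g \in GL(V)$ near the identity, hence for general $g$. By Kleiman transversality, $s_\lambda(\E)$ would be a nonzero effective class, against the hypothesis.

\emph{Step 2: construction of $C$.} Over a dense open subset of $P$, the kernels of the $\psi_z$ form a vector bundle $I \subseteq P \times T_xX$, of rank $u \ge n-k+1$ by Step 1. Let $C$ be the closure of the image of $I$ in $T_xX$, and let $\rho$ be the rank of $\varphi_v$ for a general $v \in C$. Then (i) and (ii) hold. For such a $v$, set $P_v=\{z \in P: \psi_z(v)=0\}$. Since $\dim P_v \ge \dim I-\dim C$, we get
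\begin{equation}
\label{upper}
\codim(P_v,P) \le \dim C-u \le k-1-\codim(C,T_xX).
\end{equation}

\emph{Step 3: a lower bound for $\codim(P_v,P)$.} Let $\mathrm{Fl}_j \subseteq \mathrm{Fl}$ be the locus where the composite map $\K(x) \to \E(x) \to \E(x)/E^{\lambda_1}$ induced by $\varphi_v$ has rank $j$.

If $j=\lambda_1$, then $\K(x)$ surjects onto every $\E(x)/E^{\lambda_i}$. So $\psi_z(v)=0$ imposes $k$ independent linear conditions on $(e_1,\ldots,e_\ell)$, and the part of $P_v$ over $\mathrm{Fl}_{\lambda_1}$ has codimension at least $k$ in $P$.

If $j<\lambda_1$ and $\mathrm{Fl}_j \ne \emptyset$, then $\rho<r$. In this case $\mathrm{Fl}_j$ has codimension $(\lambda_1-j)(\rho-j) \ge \rho-j$ in $\mathrm{Fl}$, and over it $\psi_z(v)=0$ imposes $j$ independent conditions on $e_1$. So the part of $P_v$ over $\mathrm{Fl}_j$ has codimension at least $\rho$ in $P$.

By \eqref{upper}, the dimension of $P_v$ is attained over a stratum of the second kind. Therefore $\rho<r$ and $\rho \le \codim(P_v,P)$. Together with \eqref{upper}, this gives (iii).
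\end{proof}

The second result concerns projective spaces. It is in the spirit of \cite{acm}, where globally generated bundles with small first Chern class are classified and a general description is conjectured.

\begin{prop}
\label{proj}
Let $m \ge 2$ and let $\E$ be a vector bundle on $\P^m$ with a presentation
$$\O(-1)^{\oplus \beta} \to V \otimes \O \to \E \to 0.$$
If $c=c_1(\E) \le \frac m2$, then $\E$ has a minimal resolution
\begin{equation}
\label{res}
0 \to \O(-1)^{\oplus q} \to \bigoplus_{a \ge 0}\O(a)^{\oplus r_a} \to \E \to 0
\end{equation}
whose component $\alpha: \O(-1)^{\oplus q} \to \O^{\oplus r_0}$ is injective as a map of sheaves.
\end{prop}

\begin{proof}
Let $\A$ be a globally generated bundle of rank $s$ on $\P^m$ with $c_1(\A)=c$. On $\P(\A)$, let $\xi$ be the tautological class and let $h$ be the pull-back of the hyperplane class. We have
$$\xi+th=K_{\P(\A)}+(s+1)\xi+(t+m+1-c)h.$$
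Since $\xi$ is nef and relatively ample, Kodaira vanishing gives
\begin{equation}
\label{kod}
H^i(\A(t))=0 \quad \hbox{for} \ i>0 \ \hbox{and} \ t \ge c-m.
\end{equation}
This applies to $\E$ and to $\K^*$, where $\K$ is the kernel of $V \otimes \O \to \E$. For $1 \le i \le m-2$,
$$H^i(\E(t)) \cong H^{i+1}(\K(t)) \cong H^{m-i-1}(\K^*(-t-m-1))^*.$$
By \eqref{kod}, this group vanishes both for $t \ge c-m$ and for $t \le -c-1$. As $m \ge 2c$, it vanishes for every $t$. By the Auslander--Buchsbaum formula, $\bigoplus_t H^0(\E(t))$ has projective dimension at most $1$. We obtain a minimal resolution by sums of line bundles
$$0 \to \L_1 \to \L_0 \to \E \to 0.$$

Let $\Pi \subseteq \P^m$ be a plane. Restricting the above sequence gives the minimal resolution of $\bigoplus_t H^0(\E_{|\Pi}(t))$. Both $\K_{|\Pi}(-1)$ and $\E_{|\Pi}(-2)$ are quotients of sums of copies of $\O_\Pi(-2)$, so they have no $H^2$. Hence $H^1(\E_{|\Pi}(-1))=H^2(\E_{|\Pi}(-2))=0$, that is, $\E_{|\Pi}$ is $0$-regular. It follows that the summands of $\L_0$ have degree at least $0$, and those of $\L_1$ have degree at least $-1$. Write
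$$\L_0=\O^{\oplus r_0} \oplus \L_0^+, \qquad \L_1=\O(-1)^{\oplus q} \oplus \L_1^+,$$
where the summands of $\L_0^+$ have positive degree and those of $\L_1^+$ have nonnegative degree.

By minimality, $\L_1^+$ is a subbundle of $\L_0^+$. Let $\Q$ be the quotient and let $p$ be its rank. Since $\Q(-1)$ is globally generated,
\begin{equation}
\label{pq}
p+q \le c_1(\Q)+q=c \le \frac m2.
\end{equation}
Suppose that $\L_1^+ \ne 0$. The maximal minors of $\L_1^+ \to \L_0^+$ generate a proper homogeneous ideal, again by minimality. Its height is at most $p+1$, and it has no zeros in $\P^m$. So $p \ge m$, contradicting \eqref{pq}. This proves \eqref{res}.

Finally, suppose that $\alpha$ is not injective. Then the set of pairs $(x,[e]) \in \P^m \times \P^{q-1}$ with $\alpha(x)e=0$ has dimension at least $m$. Hence, for some $e \ne 0$, we have $\alpha(x)e=0$ on a linear space of dimension at least $m-q+1>p$. The image of $e$ in $\L_0^+(1)$ consists of $p$ forms of positive degree, which have a common zero on this linear space. This is impossible, because $\L_1$ is a subbundle of $\L_0$.
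\end{proof}

\section{Generalities on Ulrich bundles}

We need only two standard properties of Ulrich bundles.

\begin{lemma}
\label{ulr}
Let $\E$ be an Ulrich bundle on $X$ and let $V=H^0(\E)$. Then:
\begin{itemize}
\item[(i)] There is an exact sequence $\O_{\P^N}(-1)^{\oplus \beta} \xrightarrow{A} V \otimes \O_{\P^N} \to \E \to 0$.
\item[(ii)] $\E^*(K_X+(n+1)H)$ is Ulrich, hence globally generated.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is in \cite[Prop.~2.1]{esw}, and (ii) follows from Serre duality.
\end{proof}

From now on we take $V=H^0(\E)$ in \eqref{ev} and view $\E(x)^*$ as a subspace of $V^*$. The next lemma is a form of the linearity of the fibers of $\P(\E) \to \P(V)$, due to Lopez and Sierra \cite[Thm.~2]{ls}.

\begin{lemma}
\label{lines}
Let $\E$ be an Ulrich bundle on $X$.
\begin{itemize}
\item[(i)] For $0 \ne \eta \in V^*$, the set $\Lambda_\eta=\{x \in X: \eta \in \E(x)^*\}$ is a linear subspace of $\P^N$.
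\item[(ii)] Let $0 \ne v \in T_xX$ and let $L \subset \P^N$ be the line through $x$ with direction $v$. If $\varphi_v$ is not surjective, then $L \subseteq X$ and $\E_{|L}$ has exactly $\rk \varphi_v$ nontrivial summands.
\end{itemize}
\end{lemma}

\begin{proof}
For every $y \in \P^N$ we have $\E(y)^*=\{\eta \in V^*: \eta A(y)=0\}$, and this space is zero when $y \notin X$. So $\Lambda_\eta$ is defined in $\P^N$ by the linear equations $\eta A(y)=0$, which proves (i).

Lift $x$ and $v$ to vectors $\hat x,\hat v \in \C^{N+1}$. Then $\K(x)$ is the image of $A(\hat x)$, and $\varphi_v(A(\hat x)e)$ is the class of $-A(\hat v)e$ in $\E(x)$. Hence $\eta \in \E(x)^*$ annihilates the image of $\varphi_v$ if and only if $\eta A(\hat v)=0$. For $\eta \ne 0$ this means that $L \subseteq \Lambda_\eta$. If $\varphi_v$ is not surjective, we deduce that $L \subseteq X$ and that the annihilator of its image is $\bigcap_{y \in L}\E(y)^*=H^0(\E^*_{|L})$. As $\E_{|L}$ is globally generated, $h^0(\E^*_{|L})$ is the number of its trivial summands.
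\end{proof}

We now compute which Schur classes vanish for the triples of Definition \ref{type}.

\begin{lemma}
\label{ample}
If $\E$ is Ulrich and $(X,\O_X(1),\E)$ is of type $(b;p,q)$, then $\G_0$ is ample or zero.
\end{lemma}

\begin{proof}
Assume that $\G_0 \ne 0$ and let $\alpha: (\pi^*\G_{-1})(-1) \to \pi^*\G_0$ be the map in Definition \ref{type}(b). Since $(\pi^*\G_{-1})(-1)$ is acyclic, we have a map $V \to H^0(\E/\E_1)=H^0(\G_0)$.

Let $y \in B$ and $0 \ne \theta \in \G_0(y)^*$, and let $\eta \in V^*$ be the pull-back of $\theta$. The set
$$Z_\theta=\{x \in \pi^{-1}(y): \theta\alpha(x)=0\}$$
is a linear space of dimension at least $m-q>0$. For $x \in Z_\theta$, the functional $\theta$ descends to a nonzero functional on $(\E/\E_1)(x)$, which is a quotient of $\E(x)$. Therefore $\eta \ne 0$ and $Z_\theta \subseteq \Lambda_\eta$.

In particular $V$ generates $\G_0$, and we get a morphism $\P(\G_0) \to \P(V)$ that is injective on each $\P(\G_0(y))$. Suppose that its fiber over some $[\eta]$ is infinite. Then $\pi$ restricts to a nonconstant morphism on the projective space $\Lambda_\eta$, and this morphism has a fiber of positive dimension. This is impossible. Hence $\P(\G_0) \to \P(V)$ is finite and $\G_0$ is ample.
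\end{proof}

\begin{prop}
\label{rule}
Let $\E$ be a rank $r$ Ulrich bundle with $(X,\O_X(1),\E)$ of type $(b;p,q)$. Let $\lambda$ be a partition with $\lambda_1 \le r$ and $|\lambda| \le n-b$. Then $s_\lambda(\E)=0$ if and only if $|\lambda[p,q]|>b$.
\end{prop}

\begin{proof}
Set $k=|\lambda|$, $m=n-b$, $\mu=\lambda[p,q]$ and $W=[\E_1]-[(\pi^*\G_{-1})(-1)]$. The sheaf $\E_1$ is locally free of rank $p$ and $[\E]=[\pi^*\G_0]+W$. By Lemma \ref{hook},
\begin{equation}
\label{sum}
s_\lambda(\E)=\sum_{\mu \subseteq \nu \subseteq \lambda}\pi^*s_\nu(\G_0) \cdot s_{\lambda/\nu}(W).
\end{equation}
If $|\mu|>b$, every term vanishes.

Suppose that $|\mu| \le b$. Let $D$ be an ample divisor on $B$ and let $F$ be a fiber of $\pi$. Multiplying \eqref{sum} by $\pi^*D^{b-|\mu|}$ kills the terms with $\nu \ne \mu$. Hence
$$s_\lambda(\E) \cdot \pi^*D^{b-|\mu|} \cdot H^{m-k+|\mu|}=\Big(s_\mu(\G_0) \cdot D^{b-|\mu|}\Big)\Big(s_{\lambda/\mu}(W_{|F}) \cdot H_{|F}^{m-k+|\mu|}\Big).$$
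We have $\mu_1 \le r-p \le \rk \G_0$. So the first factor is positive by Lemma \ref{ample} and the positivity of the Schur classes of ample bundles \cite[Thm.~I]{fl}. On $F$, the Chern roots of $\E_1$ and of $(\pi^*\G_{-1}^*)(1)$ are positive multiples of $H_{|F}$. So the second factor is positive by Lemma \ref{hook}, and $s_\lambda(\E) \ne 0$.
\end{proof}

\section{Varieties carrying an Ulrich bundle with a vanishing Schur class}

\begin{proof}[Proof of Theorem \ref{var}]
Let $x \in X$ and let $C$ and $\rho$ be as in Proposition \ref{cone}. Since $\rho<r$, Lemma \ref{lines}(ii) shows that every line $L$ through $x$ with direction in $C$ lies in $X$, and that $\E_{|L}$ has at most $\rho \le k-1$ nontrivial summands. As $C$ contains a vector subspace of dimension $n-k+1$, the point $x$ lies on a linear space of that dimension contained in $X$.

If $n \ge 2k-1$, then $n-k+1>\frac n2$, and (i) follows from Theorem \ref{sato}.

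To prove (ii) we may assume, by (i), that $n \le 2k-2$. Then
\begin{equation}
\label{big}
r>(k-1)n.
\end{equation}
Let $T$ be the family of lines $L \subset X$ with $h^0(\E^*_{|L}) \ge r-k+1$. It is closed by semicontinuity. By the quotient theorem for proper families of cycles \cite[Thm.~IV.4.16]{ko}, there are a dense open subset $X^0 \subseteq X$ and a proper morphism $f: X^0 \to B^0$ whose fibers are the classes of points joined by chains of lines of $T$. We may take $B^0$ smooth and affine. A general fiber $Y$ is smooth and connected, with trivial normal bundle. By the first paragraph, $\dim Y \ge n-k+1$. We will show that $Y$ is linear.

For a subset $S \subseteq X$, set $\tau(S)=r-\dim \bigcap_{x \in S}\E(x)^*$. Choose a nonempty linear space $\Lambda \subseteq Y$ of maximal dimension among those with $\tau(\Lambda) \le (k-1)\dim \Lambda$. Points satisfy this inequality, so $\Lambda$ exists.

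Suppose that $\Lambda \ne Y$. Then some line $L \in T$ meets $\Lambda$ at a point $y$ without being contained in it, and $L \subseteq Y$. Computing inside $\E(y)^*$ and using \eqref{big}, we find
$$\tau(\Lambda \cup L) \le \tau(\Lambda)+\tau(L) \le (k-1)(\dim \Lambda+1) \le (k-1)n<r.$$
By Lemma \ref{lines}(i), the span $\Lambda'$ of $\Lambda$ and $L$ lies in $X$, and $\tau(\Lambda')=\tau(\Lambda \cup L) \le (k-1)\dim \Lambda'$. By maximality, $\Lambda' \not\subseteq Y$. Pick $y' \in (\Lambda' \cap X^0) \smallsetminus Y$ and a divisor of $B^0$ that contains $f(y')$ and misses the point $f(Y)$. The closure of its preimage is a divisor of $X$ containing $y'$ and disjoint from $Y$. It cuts on the projective space $\Lambda'$ a hypersurface disjoint from the line $L$, which is absurd. Thus $Y=\Lambda$.
\end{proof}

\section{Ulrich bundles with a vanishing Schur class}

We first pass from the fibers of a projective bundle to the total space.

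\begin{prop}
\label{glob}
Let $(X,\O_X(1))$ be a linear $\P^m$-bundle over a variety $B$ of dimension $b$, with $1 \le b<m$. Let $\E$ be an Ulrich bundle on $X$ and let $L$ be a line in a fiber. Then:
\begin{itemize}
\item[(i)] The summands of $\E_{|L}$ have degree between $0$ and $b$.
\item[(ii)] If $c_1(\E) \cdot L \le \frac m2$, then $(X,\O_X(1),\E)$ is of type $(b;p,q)$ for some $p$ and $q$.
\end{itemize}
\end{prop}

\begin{proof}
On a fiber $F \cong \P^m$, the divisor $K_X+(n+1)H$ has degree $n-m=b$. By Lemma \ref{ulr}, both $\E_{|F}$ and $\E^*_{|F}(b)$ are globally generated. This gives (i).

Now assume that $c_1(\E) \cdot L \le \frac m2$. By Lemma \ref{ulr}(i), Proposition \ref{proj} applies to $\E_{|F}$ for every fiber $F$. In the resolution \eqref{res} we have $q<m$ by \eqref{pq}. We also have $r_a=0$ for $a>b$, since $\E_{|F}(-b)$ embeds in a trivial bundle. The Hilbert polynomials of $\O_F(-1),\ldots,\O_F(b)$ are linearly independent, because $b+2 \le m+1$. Hence $q$ and the $r_a$ do not depend on $F$.

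For $0 \le a \le b$, define $\Q_{a,F}$ by the sequence
\begin{equation}
\label{trunc}
0 \to \O_F(-1)^{\oplus q} \to \bigoplus_{j=0}^a \O_F(j)^{\oplus r_j} \to \Q_{a,F} \to 0
\end{equation}
obtained from \eqref{res} by dropping the summands of degree greater than $a$. It is exact on the left because $\alpha$ is injective. Then $\Q_{b,F}=\E_{|F}$, and for $a \ge 1$ the snake lemma gives
\begin{equation}
\label{step}
0 \to \O_F(a)^{\oplus r_a} \to \Q_{a,F} \to \Q_{a-1,F} \to 0.
\end{equation}
Since $a+1 \le m$, the bundles $\O_F(-1),\ldots,\O_F(-a-1)$ are acyclic. So \eqref{trunc} shows that $h^0(\Q_{a,F}(-a))=r_a$ and that $\Q_{a,F}(-a)$ has no higher cohomology.

We construct, by descending induction on $a$, quotients $\Q_a$ of $\E$ that are flat over $B$ and restrict to $\Q_{a,F}$ on each fiber. Set $\Q_b=\E$. Given $\Q_a$, the sheaf $\G_a=\pi_*(\Q_a(-a))$ is locally free of rank $r_a$ and commutes with base change. If $a \ge 1$, the evaluation map $(\pi^*\G_a)(a) \to \Q_a$ restricts on each fiber to the injection in \eqref{step}. By the local criterion for flatness, it is injective and its cokernel $\Q_{a-1}$ is flat over $B$. The restriction of $\Q_{a-1}$ to $F$ is $\Q_{a-1,F}$, as required.

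For $a=0$, the evaluation map $\pi^*\G_0 \to \Q_0$ is surjective by \eqref{trunc}. Its kernel is flat over $B$ and restricts to $\O_F(-1)^{\oplus q}$ on each fiber. So the kernel is $(\pi^*\G_{-1})(-1)$ for a bundle $\G_{-1}$ of rank $q$ on $B$. The sheaves $\E_a=\ker(\E \to \Q_{a-1})$, for $1 \le a \le b+1$, satisfy Definition \ref{type} with $p=r_1+\cdots+r_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $(X,\O_X(1),\E)$ is of type $(b;p,q)$ with $|\lambda[p,q]|>b$, then $b \le k-1$, so $k \le n-b$. Hence $s_\lambda(\E)=0$ by Proposition \ref{rule}.

Conversely, suppose that $s_\lambda(\E)=0$. By Theorem \ref{var}(i), $(X,\O_X(1))$ is a linear $\P^m$-bundle $\pi: X \to B$ with $1 \le b=\dim B \le k-1$. Note that
$$m \ge n-k+1 \ge k>b.$$
Fix $x \in X$, let $F$ be the fiber through $x$, and let $C$ and $\rho$ be as in Proposition \ref{cone}. By Lemma \ref{lines}(ii), each subspace in Proposition \ref{cone}(i) is the tangent space at $x$ to a linear space contained in $X$. This linear space has dimension greater than $b$, so $\pi$ maps it to a point. Therefore $C \subseteq T_xF$, and Proposition \ref{cone}(iii) gives
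$$\rho \le k-1-b.$$
Let $L \subseteq F$ be a line through $x$ with direction in $C$. By Lemma \ref{lines}(ii), $\E_{|L}$ has at most $\rho$ nontrivial summands, and by Proposition \ref{glob}(i) each has degree at most $b$. Thus
\begin{equation}
\label{deg}
c_1(\E) \cdot L \le b(k-1-b).
\end{equation}
The integers $2b$ and $2k-1-2b$ add up to $2k-1$, so their product is at most $k(k-1)$. It follows that
$$m-2\,c_1(\E) \cdot L \ge n-b(2k-1-2b) \ge n-\binom k2 \ge 0.$$
By Proposition \ref{glob}(ii), $(X,\O_X(1),\E)$ is of some type $(b;p,q)$. Since $k \le m$, Proposition \ref{rule} gives $|\lambda[p,q]|>b$.
\end{proof}

\begin{remark}
\label{quad}
The bound $n \ge \binom k2$ is used only to apply Proposition \ref{proj} on the fibers. The proof works whenever $n \ge 2k-1$ and $n \ge b(2k-1-2b)$. In particular, $n \ge 2k-1$ is enough when $b=1$ or $b=k-1$. For intermediate $b$, the estimate \eqref{deg} is sharp by Example \ref{all}. A linear bound in Theorem \ref{main} would therefore need a stronger splitting theorem on $\P^m$, which we do not have.
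\end{remark}

\section{Examples}

\begin{example}
\label{all}
Every type occurs, by the usual product construction, see \cite{esw, be}. Fix $b \ge 1$ and $p,q \ge 0$, and let $m>\max\{b,q\}$. Let $X=(\P^1)^b \times \P^m$ in its Segre embedding, so that $n=m+b$.

Let $\A$ be a bundle on $\P^m$ such that $\A(-t)$ is acyclic for $m$ values of $t \in \{1,\ldots,n\}$, and let $t_1,\ldots,t_b$ be the remaining values. By the K\"unneth formula,
$$U(\A)=\O(t_1-1,\ldots,t_b-1) \boxtimes \A$$
is Ulrich on $X$. We may take $\A=\O(a)$ with $0 \le a \le b$, for which the $m$ values are $a+1,\ldots,a+m$. We may also take $\A=T_{\P^m}(-1)$, for which they are $1,\ldots,m-1$ and $m+1$. For $1 \le a_1,\ldots,a_p \le b$ and $s \ge 1$, set
$$\E=\bigoplus_{i=1}^p U(\O(a_i)) \ \oplus \ U(T_{\P^m}(-1))^{\oplus q} \ \oplus \ U(\O)^{\oplus s}.$$
The Euler sequence shows that $(X,\O_X(1),\E)$ is of type $(b;p,q)$. If $q=0$, $p=k-1-b$, $s>b$ and all $a_i=b$, then $\rk \E \ge k$, $c_k(\E)=0$ and equality holds in \eqref{deg}.
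\end{example}

\begin{example}
\label{spin}
In Theorem \ref{var}(i), one cannot replace $2k-1$ by $2k-2$. Let $\mathcal S$ be a spinor Ulrich bundle on a smooth quadric $Q_n$, see \cite{lms2}. For $n=4$, $\mathcal S$ has rank $2$ and the tautological bundle maps $\P(\mathcal S)$ onto $\P^3$, so $s_{(1,1,1)}(\mathcal S)=0$. For $n=6$, $\mathcal S$ has rank $4$ and $\P(\mathcal S)$ maps onto a six-dimensional quadric, so $s_{(1,1,1,1)}(\mathcal S)=0$. In both cases $n=2k-2$ and $Q_n$ is not a projective bundle.
\end{example}

\section{Vanishing Chern classes and connectedness of Ulrich subvarieties}

\begin{proof}[Proof of Corollary \ref{ck}]
Apply Theorem \ref{main} to $\lambda=(k)$. The partition $\lambda[p,q]$ is empty if $q \ge 1$, and has size $\max\{k-p,0\}$ if $q=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c3}]
For $k=3$ the bound in Theorem \ref{main} is $n \ge 5$. By Corollary \ref{ck}, we have $c_3(\E)=0$ if and only if $(X,\O_X(1),\E)$ is of type $(1;0,0)$, $(2;0,0)$ or $(1;1,0)$. The first two types are (i) and (ii).

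In the third, $X=\P(\F)$ over a curve, and $\E$ is an extension of $\pi^*\G_0$ by $(\pi^*M)(1)$, where $M=\G_1$ is a line bundle. Since $\E(-1)$ and $(\pi^*\G_0)(-1)$ are acyclic, so is $M$. Since $\E(-n)$ and $(\pi^*M)(1-n)$ are acyclic, so is $(\pi^*\G_0)(-n)$. Its only nonzero direct image is $R^{n-1}\pi_*((\pi^*\G_0)(-n))=\G_0 \otimes \det \F^*$. Hence $\G=\G_0 \otimes \det \F^*$ is acyclic, and we are in case (iii). Conversely, the triples in (iii) are of type $(1;1,0)$.

By Corollary \ref{ck} with $k=2$, we have $c_2(\E)=0$ exactly in case (i). So this is the only case in which the Ulrich subvarieties are empty. When $c_2(\E) \ne 0$ and $r \ge 3$, they are connected if and only if $c_3(\E) \ne 0$, by \cite[Prop.~6.1 and Cor.~1]{blv1}. Being normal, they are irreducible whenever they are connected.
\end{proof}

\end{document}
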